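\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{conj}[lemma]{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Kl}{\mathrm{Kl}}

\title{A Lattice Point Proof of the Optimal Height Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2003, Bachman proved that two coefficients of a ternary cyclotomic polynomial $\Phi_{pqr}$ differ by at most $p$. Polynomials attaining this bound are called optimal. Kosyak, Moree, Sofos and Zhang later conjectured that every positive integer other than $1$ and $5$ is the height of an optimal polynomial, and reduced this to an unproved bound on prime gaps. We prove their conjecture unconditionally. The coefficients are signed counts of the terms of an arithmetic progression in a triangle. By arranging the progression in strings, as S.~Rasmussen did for simple knots in lens spaces, we also realize every interval $[-a,b]$ with $1\le a<b\le 3a$ as the coefficient set of a ternary cyclotomic polynomial.
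\end{abstract}

\maketitle

\section{Introduction}

Factoring $z^n-1$ over the rationals produces the cyclotomic polynomials $\Phi_n(z)=\sum_j a_n(j)z^j$. Write
\[
\A(n):=\{a_n(j)\mid j\ge0\}
\]
for the set of coefficients of $\Phi_n$. The largest absolute value in $\A(n)$ is the \emph{height} of $\Phi_n$. It equals $1$ unless $n$ has at least three odd prime factors, so the first interesting polynomials are the \emph{ternary} ones, with $n=pqr$ for odd primes $p<q<r$. Their coefficient sets obey two general rules:
\begin{itemize}
\item[(A)] $\A(pqr)$ consists of consecutive integers (Gallot and Moree \cite{GMjump});
\item[(B)] $\max\A(pqr)-\min\A(pqr)\le p$ (Bachman \cite{B03}).
\end{itemize}
One calls $\Phi_{pqr}$ \emph{optimal} if equality holds in (B). When describing coefficient sets, we write $[-a,b]$ for the set of integers from $-a$ to $b$.

Bachman \cite{B04} constructed optimal polynomials of height $\frac{p+1}{2}$ for every odd prime $p$. Building on Gallot and Moree \cite{GMlarge}, Moree and Ro\c{s}u \cite{MR} constructed optimal polynomials of height $\frac{p+1}{2}+m$ whenever $4m^2+2m+3\le p$. Kosyak, Moree, Sofos and Zhang \cite{KMSZ} then made three conjectures about the heights that occur. The first two say that every positive integer is the height of a cyclotomic polynomial, and indeed of a ternary one. After partial progress in \cite{BBW}, these were recently proved by Bachman \cite{B26}, who realized every height $h\le\frac{p+1}{2}$ for each $p$. An optimal polynomial has height at least $\frac{p+1}{2}$, however, so this leaves the third and strongest conjecture open.

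\begin{conj}[Kosyak, Moree, Sofos, Zhang {\cite[Conjecture 3]{KMSZ}}]
\label{conj:opt}
A positive integer $h$ is the height of an optimal ternary cyclotomic polynomial if and only if $h\notin\{1,5\}$.
\end{conj}

The approach of \cite{KMSZ} is to look for a prime $p$ within about $\sqrt p$ of $2h$. It gives the following result.

\begin{theorem}[{\cite[Section 1]{KMSZ}}]
\label{thm:KMSZ}
Neither $1$ nor $5$ is the height of an optimal polynomial. If $p'-p<\sqrt p+1$ for all consecutive primes $p<p'$ with $127\le p<2H$, then every other positive integer $h\le H$ is such a height. Known computations of prime gaps verify this hypothesis for $H=9\cdot10^{18}$.
\end{theorem}

Beyond this range, it is shown in \cite{KMSZ} that the conjecture has $O_\varepsilon(x^{3/5+\varepsilon})$ exceptions up to $x$. Better estimates for prime gaps lower the exponent. To remove all exceptions in this way, though, would take a bound on gaps that is not known even under the Riemann hypothesis.

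We instead count lattice points, in a setting that resembles S.~Rasmussen's work \cite{Ras} on Berge's conjecture. There, the genus of a simple knot is read off from the number of marked elements in intervals of $\Z/p$, where the marked elements form an arithmetic progression. Her main device is to reorder these elements into strings with a common difference, so that only the ends of the strings affect the count. She also shows that the largest parameter of the problem can be eliminated. Section \ref{s:general} has a similar reduction in one higher dimension, with triangles in place of intervals, and Section \ref{s:many} adapts her strings. When there is just one string, we obtain an optimal polynomial of height $h$ from any prime $p\in(h,2h)$ and integer $\sigma$ such that
\begin{itemize}
\item[(i)] $\sigma h\equiv\pm1 \pmod p$,
\item[(ii)] $2h-p\le\sigma\le p-h$.
\end{itemize}
These conditions allow $p$ to lie far from $2h$. We show that they can be met for every $h\ge10^{18}$, which gives our main result.

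\begin{theorem}
\label{thm:main}
Conjecture \ref{conj:opt} holds.
\end{theorem}

With many strings, we can prescribe the largest and smallest coefficients separately, and not merely the height.

\begin{theorem}
\label{thm:intervals}
Let $a$ and $b$ be positive integers. If $a<b\le3a$, then each of $[-a,b]$ and $[-b,a]$ is the coefficient set of infinitely many ternary cyclotomic polynomials. If $b>6a$, then neither is the coefficient set of any.
\end{theorem}

We do not know what happens for $3a<b\le6a$, and we do not treat the case $a=b$.

Several of our ingredients have predecessors. The coefficient formula in Section \ref{s:general} is a planar form of Kaplan's lemma \cite{Kaplan}, and Duda \cite{Duda} earlier used a geometric method to let $q$ tend to infinity. Two-valued differences were exploited for ternary polynomials by Zhao and Zhang \cite{ZZ}. The factor $3$ in Theorem \ref{thm:intervals} corresponds to equality in bounds of Bzd\k{e}ga \cite{Bz}. The one-string polynomials are of the kind found in \cite{GMlarge} and \cite[Theorem 3.1]{MR}; for these, our contribution is the short derivation of (i) and (ii) and the proof that they can be satisfied. Finally, Kloosterman sums were brought into the subject in \cite{CGMZ}, with the fixed prime $p$ as modulus. Here the modulus is the prescribed height.

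In Section \ref{s:general}, we define the weight of a triangle, identify weights with coefficients, and prove the second half of Theorem \ref{thm:intervals}. Section \ref{s:many} treats a family with many strings and proves the first half. Section \ref{s:one}, which is independent of Section \ref{s:many}, treats a single string and proves Theorem \ref{thm:main}.

\section{General Case: Marked Points and Triangles}
\label{s:general}

Fix an odd prime $p$ and integers $\sigma,\tau\in\{1,\ldots,p-1\}$, and set
\[
U:=(\tau,0),\qquad V:=(0,\sigma).
\]
The \emph{level} of a point $(u,v)\in\R^2$ is $u+v$.

\begin{definition}
A \emph{step} is a vector $\omega=(\omega_1,\omega_2)\in\R^2$ whose level is an integer congruent to $\pm\sigma\tau$ modulo $p$. Its set of \emph{marked points} is
\[
Q:=\{k\omega\mid 0\le k<p\}+p\Z^2 .
\]
\end{definition}

Every integer level contains exactly one marked point, up to multiples of $(p,-p)$.

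\begin{definition}
For real $u_0,v_0,t$, the \emph{triangle} with corner $(u_0,v_0)$ and top level $t$ is
\[
T:=\{(u,v)\mid u\ge u_0,\ v\ge v_0,\ u+v\le t\}.
\]
Its \emph{size} is $t-u_0-v_0$, and its \emph{weight} is
\[
W(T):=|Q\cap T|-|(Q+U)\cap T|-|(Q+V)\cap T|+|(Q+U+V)\cap T|.
\]
\end{definition}

We allow negative size, in which case $T$ is empty. The next proposition lets us forget the two larger primes.

\begin{prop}
\label{prop:transfer}
Let $\omega$ be a step with $\omega_2$ irrational, and let $\mathcal W$ be the set of weights of all triangles. Then $\A(pqr)=\mathcal W$ for infinitely many pairs of primes $r>q>p$, and $\A(pqr)=-\mathcal W$ for infinitely many such pairs. Every element of $\mathcal W$ is the weight of a triangle of size less than $p/2$.
\end{prop}

\begin{proof}
Replacing $\omega$ by $-\omega$ only translates $Q$, so we may assume that $\alpha:=\omega_1+\omega_2$ is congruent to $\sigma\tau$. Let $q$ be a large prime with $\sigma q=\rho p+1$ for some integer $\rho$. Let $\beta$ be the integer nearest to $q\omega_2/p$, and set $\mu:=\beta p-\alpha q$. For large $q$ we have $q\nmid\beta$, so $\mu$ is prime to $pq$. Choose a prime $r>pq$ with $r\mu\equiv-1\pmod{pq}$. Dirichlet's theorem supplies infinitely many such $q$ and $r$.

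Let $c(N)$ be the coefficient of $z^N$ in the power series
\[
\frac{\Phi_{pqr}(z)}{1-z^{pqr}}
=\frac{1-z^r}{(1-z^{qr})(1-z^{pr})}\cdot
\frac{(1+z+\cdots+z^{p-1})(1-z^q)}{1-z^{pq}},
\]
so that $\{c(N)\mid N\in\Z\}=\A(pqr)$. The second factor is $\sum_{N\ge0}\psi(N)z^N$, where $\psi$ has period $pq$, equals $1$ on the classes $0,\ldots,p-1$, equals $-1$ on $q,\ldots,q+p-1$, and vanishes elsewhere.

For $P=(i,j)\in\Z^2$, put $m(P):=iq+jp$. The vector $E:=(\sigma,-\rho)$ has $m(E)=1$. Given $P_0=(i_0,j_0)\in\Z^2$ and $M\in\Z$, the inequality $r>pq$ allows us to choose $N$ with
\[
\lfloor N/r\rfloor=M-m(P_0),\qquad N\equiv-r\,m(P_0)\pmod{pq},
\]
and every $N$ arises in this way. Expanding the first factor gives
\begin{equation}
\label{eq:kaplan}
c(N)=\sum_{m(P)\le M}\psi(-r\,m(P))\left(\mathbf 1[P\ge P_0]-\mathbf 1[P-E\ge P_0]\right),
\end{equation}
where points are compared coordinatewise.

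Now give $P=(i,j)$ the coordinates $(u,v):=(-m(P)/q,\ jp/q)$, so that its level is $-i$. We have $\psi(-r\,m(P))=1$ exactly when $m(P)\equiv k\mu\pmod{pq}$ for some $0\le k<p$. In the new coordinates, these are the points of the marked set $Q'$ of the step
\[
\omega':=(\alpha-\beta p/q,\ \beta p/q).
\]
Since $q\mu\equiv-\tau q\pmod{pq}$, the value $-1$ is taken exactly on $Q'+U$. To each $(u,v)\in Q'$ and $\epsilon,\epsilon'\in\{0,1\}$, attach the sign $(-1)^{\epsilon+\epsilon'}$ and the triple
\begin{equation}
\label{eq:triples}
\left(u+\epsilon\tau,\quad v+\epsilon'(\sigma-\tfrac1q),\quad u+v+\epsilon\tau+\epsilon'\sigma\right).
\end{equation}
Then (\ref{eq:kaplan}) is the signed number of triples whose entries are, respectively,
\[
\ge u_0:=-M/q,\qquad \ge v_0:=j_0p/q,\qquad \le t:=-i_0.
\]
The entries lie in $\frac1q\Z$, $\frac pq\Z$ and $\Z$, so allowing arbitrary real thresholds produces no further values.

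The weights in $\mathcal W$ have the same description, with $\omega$ in place of $\omega'$ and with $\frac1q$ deleted from (\ref{eq:triples}). Match the two families of triples in the obvious way. Their third entries agree, and their other entries differ by $o(1)$, uniformly, as $q\to\infty$. Because $\omega_1$ and $\omega_2$ are irrational, two limiting triples share a first entry only if they have the same $k$, the same $\epsilon$, and the same first coordinate in $p\Z^2$. In that case the matching triples share a first entry too. The same holds for second entries, with $\epsilon'$ in place of $\epsilon$.

The entries fall into finitely many classes modulo $p$. Hence, for large $q$, the two families are ordered identically in each entry. Thresholds for one family can therefore be moved by $o(1)$ to select the matching triples of the other, and so $\A(pqr)=\mathcal W$.

Since $\Phi_{pqr}$ is palindromic, each nonzero coefficient is some $c(N)$ with $N\le\varphi(pqr)/2$. For such $N$,
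\[
t-u_0-v_0=\lfloor N/r\rfloor/q<(p-1)/2,
\]
which gives the claim about sizes.

Lastly, suppose we choose $r\mu\equiv+1\pmod{pq}$ instead. Then $\psi(-r\,m(P))$ equals $1$ on $-Q'$ and $-1$ on $-Q'-U$. Since $-Q'-U$ is a translate of $Q'$, this is the previous configuration, translated and with all signs reversed. Thus $\A(pqr)=-\mathcal W$.
\end{proof}

We next record a restriction that holds for all ternary polynomials.

\begin{prop}
\label{prop:six}
If $\pm\A(pqr)=[-a,b]$, then $b\le6a$.
\end{prop}

\begin{proof}
Put $n:=pqr$, and regard $c(j):=\pm a_n(j)$, for $0\le j<n$, as a function on $\Z/n$ with values in $[-a,b]$. Let $E_p,E_q,E_r$ denote averaging over cosets of the subgroups of orders $p,q,r$. Since $\Phi_n$ vanishes at the primitive $n$th roots of unity, $(1-E_p)(1-E_q)(1-E_r)c=0$. Using $\Phi_n(1)=1$, we obtain
\begin{equation}
\label{eq:anova}
c=(E_p+E_q+E_r)c-(E_pE_q+E_pE_r+E_qE_r)c\pm\tfrac1n .
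\end{equation}

The double averages are small. At a primitive $r$th root of unity $\zeta$,
\[
\Phi_n(\zeta)=(1+\zeta+\cdots+\zeta^{p-1})\,\frac{1-\zeta^q}{1-\zeta^{pq}},
\]
and the last factor is a sum of distinct powers of $\zeta$. Hence the sums of $c$ over the classes modulo $r$ differ from one another by at most $p$. They are integers with total $\pm1$, so each has absolute value at most $p$. Thus $|E_pE_qc|\le1/q$. The same argument bounds $|E_pE_rc|$ and $|E_qE_rc|$ by $1/r$.

The function $c$ vanishes on $n-\varphi(n)-1\ge qr$ consecutive classes. Given $j$, we can therefore find a zero $j_p$ of $c$ in the coset of $j$ of order $p$. Evaluating (\ref{eq:anova}) at $j_p$ gives
\[
E_pc(j)\le 2a+E_pE_qc(j)+E_pE_rc(j)+E_qE_rc(j_p)\mp\tfrac1n .
\]
Inserting this and its two analogues in (\ref{eq:anova}), we get
\[
c(j)\le6a+\tfrac2q+\tfrac4r+\tfrac2n\le 6a+\tfrac25+\tfrac47+\tfrac2{105}<6a+1. \qedhere
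\]
\end{proof}

\section{Case $\sigma=\tau$}
\label{s:many}

Throughout this section, fix integers $a\ge1$ and $1\le g\le2a$. We take $\sigma=\tau=a$ and put $n:=a^2$. Our aim is to find a step whose weights run from $-a$ to $a+g$.

\subsection{Choice of Parameters}

Fix an irrational number $s$ with
\begin{equation}
\label{eq:s}
(g-1)s<a<gs.
\end{equation}
Then $s>\frac12$, so $|1-s|<s$. Implied constants in this section depend only on $a$ and $s$.

At least one of $1+n$ and $1+2n$ is prime to $3n$. Hence there are arbitrarily large primes $p=nK+1$ with $3\nmid K$. For such a prime, choose $e\in\{1,2\}$ and $B\in\Z$ with $3B=1+eK$, and set
\[
\omega_2:=\frac{pB-s}{K}=\frac{ep}3+\frac n3+\frac{1-3s}{3K},
\qquad \omega:=(n-\omega_2,\ \omega_2).
\]
This is a step with $\omega_2$ irrational. It satisfies
\[
K\omega\equiv-w\pmod{p\Z^2},\qquad\text{where } w:=(1-s,\ s).
\]

\subsection{The Strings}

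Sort the multiples $k\omega$ by the class of $k$ modulo $K$. Modulo $p\Z^2$, this divides the marked points into the strings
\[
\mathbf z^c:=\{c\omega-iw\mid 0\le i<n\},\qquad 0\le c<K,
\]
except that $\mathbf z^0$ also contains the term with $i=n$. The point $c\omega-iw$ has level $cn-i$, so the strings occupy successive blocks of levels.

On passing from one level to the next, the second coordinate of the marked point changes, modulo $p$, by one of just two amounts. Inside a string it changes by $s$. At a \emph{break} between strings, including the break from $\mathbf z^{K-1}$ to the next copy of $\mathbf z^0$, it changes by
\[
\omega_2-(n-1)s=ep/3+O(1).
\]

By a \emph{box} we mean a set $R=[u_0-a,u_0)\times[v_0-a,v_0)$.

\begin{lemma}
\label{lem:box}
For large $p$, every box contains at most $g$ marked points. Within $O(1)$ of the origin there is a box containing $g$ marked points, and a box containing none.
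\end{lemma}

\begin{proof}
A box meets at most $2a$ consecutive integer levels, and contains at most one marked point on each. Since $2a-1\le n$, there is at most one break among these levels. Two marked points separated by that break are too far apart to lie in the box. Two that are not separated by it, and whose levels differ by $i$, have second coordinates differing by $is$. By (\ref{eq:s}), this forces $i\le g-1$, which proves the first claim.

By (\ref{eq:s}) and $|1-s|<s$, the points $0,-w,\ldots,-(g-1)w$ fit in one box. They are marked because $g\le2a\le n+1$. The translates of this box by $j(a,-a)$, for $0\le j\le2a$, are disjoint and together contain at most $2a$ marked points. One of them must be empty.
\end{proof}

\subsection{The Set of Weights}

\begin{prop}
\label{prop:many}
For large $p$, the largest weight is $a+g$ and the smallest is $-a$.
\end{prop}

\begin{proof}
Let $T$ have corner $(u_0,v_0)$ and top level $t$, which we may take to be an integer. Let $R$ be the box determined by $(u_0,v_0)$. Adding the four contributions of each marked point gives
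\begin{equation}
\label{eq:three}
W(T)=W_0+W_+-W_-,
\end{equation}
where these terms count the marked points $(u,v)$ satisfying the following conditions:
\begin{align*}
W_0:&\quad u+v\le t-a, && (u,v)\in R;\\
W_+:&\quad t-a<u+v\le t, && u\ge u_0,\ v\ge v_0;\\
W_-:&\quad t-2a<u+v\le t-a, && u\ge u_0-a,\ v\ge v_0-a.
\end{align*}
To bound the weights, Proposition \ref{prop:transfer} lets us assume that $T$ has size less than $p/2$. Each level then contributes at most one point to $W_\pm$, so $0\le W_\pm\le a$. Together with Lemma \ref{lem:box}, this gives $-a\le W(T)\le a+g$.

To attain these bounds, take $R$ to be one of the two boxes in Lemma \ref{lem:box}, so that $u_0,v_0=O(1)$. The points of $\mathbf z^c$ have level $cn+O(1)$ and second coordinate
\[
cep/3+cn/3+O(1).
\]
Fix a multiple $c$ of $3$ that is large in terms of $a$ and $s$, and then take $p$ large in terms of $c$. After translation by a multiple of $(p,-p)$, the string $\mathbf z^c$ lies in the quadrant $u\ge u_0$, $v\ge v_0$. No such translate of $\mathbf z^{c-1}$ or $\mathbf z^{c+1}$ meets even the larger quadrant $u\ge u_0-a$, $v\ge v_0-a$.

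Using the full box and $t=(c-1)n+a$, we therefore get $(W_0,W_+,W_-)=(g,a,0)$. Using the empty box and $t=cn+a$, we get $(W_0,W_+,W_-)=(0,0,a)$. The result follows from (\ref{eq:three}).
\end{proof}

Taking $g=b-a$ and applying Proposition \ref{prop:transfer} and rule (A), we obtain the first half of Theorem \ref{thm:intervals}. The second half is Proposition \ref{prop:six}.

\section{Case $\sigma\tau\equiv\pm1\pmod p$}
\label{s:one}

Here we may take a step of level $1$. The points $k\omega$ are then already ordered by level, and form a single string.

\subsection{Optimal Polynomials from One String}

\begin{prop}
\label{prop:one}
Suppose that $\sigma\tau\equiv\pm1\pmod p$ and $p-2\tau\le\sigma\le\tau<p/2$. Then there are infinitely many pairs of primes $r>q>p$ with $\A(pqr)=[-\tau,\ p-\tau]$.
\end{prop}

\begin{proof}
Set $n:=\sigma+\tau$ and $\omega:=(\tau/n,\ \sigma/n)$, so that $U+V=n\omega$. On a level $x$ with $n\le x<p+\sigma$, the four sets that define $W$ have the following points, up to multiples of $(p,-p)$:
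\begin{align*}
Q+U+V:&\quad x\omega,\\
Q+U:&\quad U+(x-\tau)\omega,\\
Q+V:&\quad V+(x-\sigma)\omega,\\
Q:&\quad x\omega\ \text{ if } x<p,\qquad (x-p)\omega+(p,0)\ \text{ if } x\ge p.
\end{align*}

We use two triangles, each with a corner $C$ of level $n$ and top level at most $n+\tau-1$. Since $n+\tau-1<p+\sigma$, the list applies to all of their levels. Write such a level as $x=n+i$, with $0\le i<\tau$. A listed point $P$ has a translate in the triangle exactly when one, and hence each, coordinate of $P-C$ lies in the real interval $[0,i]$ modulo $p$. That translate is then unique. We shall need the fact that
\begin{equation}
\label{eq:miss}
(i-\tau)\omega_2,\ \ (i-\tau-p)\omega_2\ \notin\ [0,i]+p\Z .
\end{equation}
Indeed, both numbers are negative, and since $\omega_2\le\frac12$, both are at least $\frac12(i-\tau-p)>i-p$.

First let $T_+$ have corner $n\omega$ and top level $n+J-1$, where $J:=\max(\sigma,\ p-n)$. The hypotheses give $J\le\tau$. This triangle contains $J$ points of $Q+U+V$ and at least $p-n$ points of $Q$. For $Q+U$ we have $P-C=U+(i-\tau)\omega$, so by (\ref{eq:miss}) there is no contribution. For $Q+V$, the first coordinate of $P-C$ is $(i-\sigma)\omega_1$, which lies strictly between $i-p$ and $0$ when $i<\sigma$. Thus $Q+V$ contributes at most $J-\sigma$ points, and
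\[
W(T_+)\ge J+(p-n)-(J-\sigma)=p-\tau .
\]

Next let $T_-$ have corner $V+\tau\omega$ and top level $n+\tau-1$. For $Q+V$ we have $P-C=i\omega$, so this set contributes $\tau$ points. For $Q$ and $Q+U+V$, the second coordinate of $P-C$ is one of the numbers in (\ref{eq:miss}), so these sets contribute nothing. Hence
\[
W(T_-)\le-\tau .
\]

Enlarge both triangles slightly, so that they contain the same points and have none on their boundaries. Their weights are now unchanged by a small perturbation of $\omega$ of level $1$, and we choose one that makes $\omega_2$ irrational. Proposition \ref{prop:transfer} gives infinitely many $\Phi_{pqr}$ having a coefficient at least $p-\tau$ and a coefficient at most $-\tau$. Rules (A) and (B) then force $\A(pqr)=[-\tau,\ p-\tau]$.
\end{proof}

\subsection{Admissible Primes}

We now fix the height $h\ge2$ and let $p$ vary.

\begin{definition}
For a prime $p$ with $h<p<2h$, put $\tau:=p-h$ and $\ell:=2h-p=p-2\tau$. Let $\sigma$ be the integer with $0<\sigma<p/2$ and $\sigma h\equiv\pm1\pmod p$. We call $p$ \emph{admissible for $h$} if $\ell\le\sigma\le\tau$.
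\end{definition}

By Proposition \ref{prop:one}, an admissible prime yields optimal polynomials of height $h$. For example, $109$ is admissible for $63$, with $(\ell,\sigma,\tau)=(17,45,46)$. This recovers the coefficient set $[-46,63]$ found in \cite{KMSZ}.

Admissibility is a condition modulo $p$, but its failure can be detected modulo $h$. Note that $\ell$ is prime to $h$. Write $\bar\ell$ for its inverse modulo $h$, and $\|y\|$ for the distance from $y$ to $\Z$.

\begin{lemma}
\label{lem:recip}
If $p$ is not admissible for $h$, then $\|2\bar\ell/h\|<2\ell/p$.
\end{lemma}

\begin{proof}
Either $\sigma\le\ell-1$, or else $\sigma\ge\tau+1$ and $0<p-2\sigma\le\ell-2$. In both cases, $\|2\sigma/p\|\le(2\ell-2)/p$. Write $\sigma h=cp\pm1$. Since $p\equiv-\ell\pmod h$, we have $c\equiv\pm\bar\ell\pmod h$. The lemma follows, because $2c/h$ and $2\sigma/p$ differ by $2/(ph)<2/p$.
\end{proof}

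\subsection{Estimates Modulo $h$}

Let $d(h)$ be the number of divisors of $h$, let $\vartheta(x):=\sum_{p\le x}\log p$, and let
\[
\Kl(j,k;h):=\sum_{\ell\in(\Z/h)^\times}e^{2\pi i(j\ell+k\bar\ell)/h}.
\]
We quote three estimates. They are due, respectively, to Weil and Estermann \cite{Est}, to Dusart \cite{Dusart}, and to Rosser and Schoenfeld \cite{RS}:
\begin{align}
\label{eq:weil}
|\Kl(j,k;h)|&\le d(h)\gcd(j,k,h)^{1/2}h^{1/2},\\
\label{eq:dusart}
|\vartheta(x)-x|&<x/\log^3x &&(x\ge89\,967\,803),\\
\label{eq:rs}
h/\varphi(h)&<e^\gamma\log\log h+2.51/\log\log h &&(h\ge3).
\end{align}

For a positive integer $N$, we use the normalized Fej\'er kernel
\[
f(y):=\left(\frac{\sin\pi Ny}{N\sin\pi y}\right)^2=\sum_{|j|<N}f_j\,e^{2\pi ijy},
\qquad f_j:=\frac{N-|j|}{N^2},
\]
and we set
\[
S:=\sum_{\ell\in(\Z/h)^\times}f(\ell/h)\,f(2\bar\ell/h).
\]

\begin{lemma}
\label{lem:upper}
We have $S\le\varphi(h)/N^2+2.25\,d(h)\,h^{1/2}$.
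\end{lemma}

\begin{proof}
Expanding $f$ gives $S=\sum_{j,k}f_jf_k\Kl(j,2k;h)$. The term $j=k=0$ is $\varphi(h)/N^2$. By (\ref{eq:weil}), the remaining terms contribute at most $\sqrt2\,d(h)h^{1/2}\,\Gamma$, where
\[
\Gamma:=\sum_{(j,k)\ne(0,0)}f_jf_k\gcd(j,k)^{1/2}.
\]
For $1\le m<N$, the identity $\sum_{i=1}^{m-1}\sin^{-2}(\pi i/m)=(m^2-1)/3$ gives
\[
\sum_{m\mid j}f_j=\frac1m\sum_{i=0}^{m-1}f(i/m)\le\frac1m+\frac m{3N^2}.
\]
The sum of $f_jf_k$ over nonzero pairs with $m\mid\gcd(j,k)$ is therefore at most
\[
\left(\frac1m+\frac m{3N^2}\right)^2-\frac1{N^2}\le\frac1{m^2}.
\]
For $m\ge N$ this sum is empty. Now write $x^{1/2}=\sum_{m\mid x}\lambda(m)$ for positive integers $x$. The multiplicative function $\lambda$ is nonnegative, so
\[
\Gamma\le\sum_{m\ge1}\frac{\lambda(m)}{m^2}=\frac{\zeta(3/2)}{\zeta(2)}<1.589 .
\]
Finally, $1.589\sqrt2<2.25$.
\end{proof}

\begin{lemma}
\label{lem:div}
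For all $h\ge1$, we have $d(h)\,\varphi(h)/h<4.8\,h^{1/5}$.
\end{lemma}

\begin{proof}
The function $d(h)\varphi(h)h^{-6/5}$ is multiplicative, with value $(k+1)(1-1/p)\,p^{-k/5}$ at a prime power $p^k$. This value is less than $1$ for $p\ge29$. For smaller $p$, it is unimodal in $k$, with its maximum as follows:
\[
\begin{array}{c|ccccccccc}
p&2&3&5&7&11&13&17&19&23\\ \hline
\text{best }k&6&4&2&2&1&1&1&1&1\\
\text{upper bound}&1.53&1.39&1.27&1.19&1.13&1.11&1.07&1.06&1.03
\end{array}
\]
The product of the last row is less than $4.8$.
\end{proof}

\subsection{Existence of Admissible Primes}

\begin{prop}
\label{prop:exist}
Every integer $h\ge10^{18}$ has an admissible prime.
\end{prop}

\begin{proof}
Put $\Lambda:=\log 2h>42$ and $\delta:=\varphi(h)/h$. Since $\log\log h>3.7$, (\ref{eq:rs}) gives $1/\delta<2\log\Lambda$, and hence $\Lambda\delta>5.6$. Choose
\[
N:=\lceil3.3\,\Lambda\delta\rceil,\qquad \kappa:=\frac N{\Lambda\delta},\qquad L:=\frac{0.76\,h}{N}.
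\]
Then $3.3\le\kappa\le3.5$, $19\le N\le3.5\Lambda$, and $L\le0.04\,h$.

Suppose that no prime is admissible, and consider a prime $p=2h-\ell$ with $0<\ell<L$. Then $p>1.96\,h$. Setting $y_0:=\sqrt6/(\pi N)$, we have
\[
\frac\ell h<\frac{2\ell}p<\frac{0.76}{0.98\,N}\cdot\frac\ell L<y_0\,\frac\ell L .
\]
The inequality $\sin x\ge x-x^3/6$ for $x\ge0$ shows that $f(y)\ge(1-y^2/y_0^2)^2$ when $|y|\le y_0$. Lemma \ref{lem:recip} therefore gives
\[
f(\ell/h)\,f(2\bar\ell/h)\ge\Omega(\ell),\qquad\text{where }\Omega(y):=(1-y^2/L^2)^4 .
\]
The class $-\ell$ contributes the same amount to $S$. All of the classes $\pm\ell$ are distinct, and every term of $S$ is nonnegative. Thus
\begin{equation}
\label{eq:lower}
S\ge\frac2\Lambda\sum_{2h-L<p<2h}\Omega(2h-p)\log p .
\end{equation}

By (\ref{eq:dusart}), we have $\vartheta(2h)-\vartheta(2h-y)\ge y-4h/\Lambda^3$ for $0\le y\le L$. On this interval $\Omega$ decreases from $1$ to $0$, so the sum in (\ref{eq:lower}) equals
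\begin{align*}
\int_0^L-\Omega'(y)\bigl(\vartheta(2h)-\vartheta(2h-y)\bigr)\,dy
&\ge\int_0^L\Omega(y)\,dy-\frac{4h}{\Lambda^3}\\
&\ge\left(\frac{128}{315}\cdot0.76-\frac{14}{\Lambda^2}\right)\frac hN
\;>\;\frac{0.3\,h}{N}.
\end{align*}
Comparing with Lemma \ref{lem:upper}, we obtain
\[
\frac{0.6\,h}{N\Lambda}\le\frac{\delta h}{N^2}+2.25\,d(h)\,h^{1/2}.
\]
Multiply by $\Lambda^2\delta/h$ and apply Lemma \ref{lem:div}. The result is
\[
\frac{0.6}\kappa-\frac1{\kappa^2}\le10.8\,(\log2h)^2\,h^{-3/10}.
\]
The left side equals $0.09-(1/\kappa-0.3)^2$, which exceeds $0.089$ for $3.3\le\kappa\le3.5$. The right side is decreasing for $h\ge10^{18}$, and is less than $0.077$ at $h=10^{18}$. This is a contradiction.
\end{proof}

Propositions \ref{prop:one} and \ref{prop:exist} provide optimal polynomials of every height $h\ge10^{18}$. Theorem \ref{thm:KMSZ} covers all smaller heights and excludes $1$ and $5$. We have therefore proved Theorem \ref{thm:main}, which we restate.

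\begin{theorem}
The heights of optimal ternary cyclotomic polynomials are exactly the positive integers other than $1$ and $5$.
\end{theorem}

\end{document}
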